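# A short direct proof of the Saldaña–Tavares theorem on the pure Neumann Lane–Emden equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saldaña and Tavares proved that least-energy solutions of $-\Delta u=|u|^{p-1}u$, $\partial_\nu u=0$, exist and converge as $p$ varies, up to and including the critical exponent, in dimension $N\ge4$. We give a short proof that treats all exponents $0\le p\le\frac{N+2}{N-2}$ together. It uses no dual functional, Ekeland principle, Brezis–Lieb lemma or concentration-compactness. The strict energy inequality at the critical exponent, which the original proof quotes, is proved here from Green's formula.

## 1. Statements

Let $\Omega\subset\mathbb R^N$, $N\ge4$, be a smooth bounded domain. Integrals and norms $\|\cdot\|_q$ are over $\Omega$ unless stated otherwise. Put
$$2^*=\tfrac{2N}{N-2},\qquad p_*=2^*-1,\qquad f_p(t)=|t|^p\operatorname{sgn}t,\qquad [u]_q=\min_{c\in\mathbb R}\|u-c\|_q,$$
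with $f_p(0)=0$.

For $p\in[0,p_*]$, call $u\in H^1(\Omega)$ *admissible* if $\|u\|_{p+1}=[u]_{p+1}=1$. For $p>0$ the function $c\mapsto\int|u-c|^{p+1}$ is convex and $C^1$, so this is the usual constraint
$$\|u\|_{p+1}=1,\qquad \int|u|^{p-1}u=0.$$
Define
$$\Lambda_p=\inf_{u\text{ admissible}}\|\nabla u\|_2^2=\inf_{u\in H^1(\Omega)\text{ nonconstant}}\frac{\|\nabla u\|_2^2}{[u]_{p+1}^2}.\tag{1}$$
A *minimizer* is an admissible function attaining the first infimum. In particular, $\Lambda_1=\mu_1$ is the first nonzero Neumann eigenvalue, and its minimizers are the $L^2$-normalized eigenfunctions.

**Theorem A** ([ST, Theorem 1.1], extended to $p=0$).

1. For every $p\in[0,p_*]$, $\Lambda_p$ is positive and attained, and every minimizer solves
$$-\Delta v=\Lambda_pf_p(v)\ \text{ in }\Omega,\qquad \partial_\nu v=0\ \text{ on }\partial\Omega.\tag{2}$$
2. The map $p\mapsto\Lambda_p$ is continuous on $[0,p_*]$.
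3. Let $p_n\to p$ in $[0,p_*]$, and let $v_n$ be a minimizer for $\Lambda_{p_n}$. Then a subsequence converges to a minimizer $v$ for $\Lambda_p$. The convergence holds in $C^{1,\alpha}(\overline\Omega)$ for all $0<\alpha<1$, and in $C^{2,\alpha}(\overline\Omega)$ for all $0<\alpha<\min\{p,1\}$.
4. If $p=1$ and $p_n\neq1$, then along this subsequence
$$\Big(\frac{\Lambda_1}{\Lambda_{p_n}}\Big)^{\frac1{1-p_n}}\longrightarrow e^{-\frac12\int v^2\ln v^2}.$$

Let $L_p$ be the infimum of $I_p(u)=\frac12\|\nabla u\|_2^2-\frac1{p+1}\|u\|_{p+1}^{p+1}$ over all nonzero weak solutions of
$$-\Delta u=f_p(u)\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega.\tag{3}$$
A *least-energy solution* is a nonzero solution attaining $L_p$.

**Theorem B** ([ST, Proposition 1.2 and Theorem 1.3]). For $p\in[0,p_*]\setminus\{1\}$, the least-energy solutions are exactly the functions $\Lambda_p^{1/(p-1)}v$ with $v$ a minimizer for $\Lambda_p$, and
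$$L_p=\frac{p-1}{2(p+1)}\Lambda_p^{\frac{p+1}{p-1}}.\tag{4}$$
In particular, they exist, and $L_p$ is continuous on $[0,p_*]\setminus\{1\}$.

Let $u_n$ be least-energy solutions for exponents $p_n\ne1$ with $p_n\to p$.

1. If $p\ne1$, a subsequence converges to a least-energy solution, in the spaces of Theorem A(3).
2. Let $p=1\ne\mu_1$. If $(p_n-1)(\mu_1-1)>0$ for all $n$, then $\|u_n\|_\infty$ and $|L_{p_n}|$ tend to $\infty$. If $(p_n-1)(\mu_1-1)<0$ for all $n$, both tend to $0$.
3. Let $p=1=\mu_1$. Then $L_{p_n}\to0=L_1$. Along a subsequence, $u_n\to e^{-\frac12\int\psi^2\ln\psi^2}\psi$ in $C^{2,\alpha}(\overline\Omega)$ for all $0<\alpha<1$, where $\psi$ is an $L^2$-normalized eigenfunction for $\mu_1$. If $\mu_1$ is simple, the limit is unique up to sign.

These statements correct some slips in the arXiv version of [ST]. The level $L_p$ is negative for $p<1$, and limits can be unique only up to sign. Also, $C^{2,\alpha}$ convergence is asserted there for all $\alpha<1$ even when $0<p<1$. Section 7 shows that this is false and that the range above, which also appears in [SST], is optimal.

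## 2. Previous proofs and what is new

Comte and Knaap [CK] solved the critical equation by a dual variational method. Parini and Weth [PW] treated $0\le p<1$ and used the description of the constraint through $[u]_{p+1}$. Saldaña and Tavares [ST] built on these works to prove the theorems above. The extension to systems in [SST] also uses duality.

Direct methods are known for parts of the result. Critical Sobolev–Poincaré inequalities were studied directly in [DN] and [GW]. McCurdy, Saldaña and Schiera [MSS] prove existence and convergence for quasilinear problems in the subcritical range. Mauro [M] proves attainment at the critical exponent, also for quasilinear systems, using Ekeland's principle on an auxiliary manifold and asymptotic expansions of boundary bubbles. I know of no earlier proof of the full theorem that avoids duality.

What is new here is the proof, which simplifies each main step.

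| Step | In [ST] | Here |
|---|---|---|
| Equation (2) | Multipliers for $1\le p<p_*$, perturbation for $0<p<1$, duality for $p=p_*$, and [PW] for $p=0$ | One nonnegative quadratic form (Lemma 1) |
| Strict inequality at $p_*$ | Quoted from [CK] | The sign of one boundary integral (Lemma 3) |
| Compactness and regularity | Ekeland, Brezis–Lieb and Cherrier in the dual problem, transfer to $\Lambda_p$, then iteration | Cherrier's inequality and one test-function estimate, used twice (Lemma 4) |
| Continuity | Separate arguments for $p=0$, $0<p<p_*$ and $p=p_*$ | The single line (9) |

Several ideas are borrowed. Approaching the critical exponent from below, with a gain of integrability under the Sobolev threshold, is the method of Trudinger [Tr] and Aubin [A] for the Yamabe problem. Truncated powers are used as in [BK]. Placing a bubble at a positively curved boundary point goes back to [AM, CK, W]. The identity used for Theorem A(4) is the one in [ST].

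Besides textbook facts about Sobolev spaces, the proof uses only two classical results.

**(S) The sharp Sobolev inequality** (Aubin and Talenti, see [Ta]). The best constant in $S\|u\|_{L^{2^*}(\mathbb R^N)}^2\le\|\nabla u\|_{L^2(\mathbb R^N)}^2$ is attained by
$$U_\varepsilon(x)=\Big(\frac{\varepsilon}{\varepsilon^2+|x|^2}\Big)^{\frac{N-2}2},\qquad\varepsilon>0.$$
These functions solve $-\Delta U_\varepsilon=\kappa U_\varepsilon^{p_*}$ with $\kappa=N(N-2)$. Multiplying by $U_\varepsilon$ and integrating gives $S=\kappa\|U_\varepsilon\|_{L^{2^*}(\mathbb R^N)}^{2^*-2}$. By symmetry, with $\mathbb R^N_+=\{x_N>0\}$,
$$S_+:=2^{-2/N}S=\kappa\|U_\varepsilon\|_{L^{2^*}(\mathbb R^N_+)}^{2^*-2}.\tag{5}$$

**(R) Linear regularity** ([ADN]; [GT, §6.7]). Let $u\in H^1(\Omega)$ be a weak solution of $-\Delta u=h$, $\partial_\nu u=0$. For $2\le t<\infty$ and $0<\alpha<1$,
$$\|u\|_{W^{2,t}}\le C(\|h\|_t+\|u\|_1),\qquad\|u\|_{C^{2,\alpha}(\overline\Omega)}\le C(\|h\|_{C^{0,\alpha}(\overline\Omega)}+\|u\|_1).$$
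In each case $u$ belongs to the space on the left whenever the right side is finite.

## 3. Two elementary lemmas

**Lemma 1.**

(a) The map $p\mapsto\Lambda_p$ is bounded and upper semicontinuous on $[0,p_*]$.

(b) Minimizers are bounded in $H^1(\Omega)$ uniformly in $p$, and they exist for $p<p_*$.

(c) If $p\in[0,p_*]$ and $v$ is a minimizer, then $\Lambda_p>0$ and $v$ is a weak solution of (2).

*Proof.* (a) Fix a nonconstant $u\in H^1(\Omega)$. The function $(q,c)\mapsto\|u-c\|_q$ is continuous on $[1,2^*]\times\mathbb R$, and tends to $\infty$ as $|c|\to\infty$, uniformly in $q$. So $q\mapsto[u]_q$ is continuous and positive. By (1), $\Lambda_p$ is an infimum of positive continuous functions of $p$.

(b) Admissible functions are uniformly bounded in $L^1$. By Poincaré's inequality and (a), minimizers and minimizing sequences are bounded in $H^1$. If $p<p_*$, a subsequence of a minimizing sequence converges weakly in $H^1$ and strongly in $L^{p+1}$. Its limit is admissible, and hence is a minimizer.

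(c) Since $v$ is nonconstant, $\Lambda_p=\|\nabla v\|_2^2>0$. We choose $f$ with
$$\int f=0,\qquad\int fv=1,\qquad\|f\|_{(p+1)/p}=1.$$
For $p>0$, take $f=f_p(v)$. For $p=0$, the one-sided derivatives of $c\mapsto\|v-c\|_1$ at its minimum point $0$ give $|\int\operatorname{sgn}v|\le|\{v=0\}|$. So we may take $f=\operatorname{sgn}v$ where $v\neq0$, and a suitable constant in $[-1,1]$ where $v=0$.

Since $\int fu=\int f(u-c)$ for every $c$, Hölder's inequality gives $|\int fu|\le[u]_{p+1}$. By (1), the quadratic form
$$Q(u)=\|\nabla u\|_2^2-\Lambda_p\Big(\int fu\Big)^2$$
is nonnegative on $H^1(\Omega)$. It vanishes at $v$, so its derivative vanishes there:
$$\int\nabla v\cdot\nabla\varphi=\Lambda_p\int f\varphi\qquad\text{for all }\varphi\in H^1(\Omega).$$
For $p>0$ this is (2). For $p=0$, (R) gives $v\in W^{2,2}$, so $\Delta v=0$ a.e. on $\{v=0\}$ (apply [GT, Lemma 7.7] twice). Hence $f=\operatorname{sgn}v$ a.e., and (2) holds again. ∎

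The next inequality is due to Cherrier [C]. We include its standard proof.

**Lemma 2.** For each $0<\sigma<S_+$ there is $C_\sigma$ such that
$$\sigma\|u\|_{2^*}^2\le\|\nabla u\|_2^2+C_\sigma\|u\|_2^2\qquad\text{for all }u\in H^1(\Omega).$$

*Proof.* By even reflection, the Sobolev inequality holds on $\mathbb R^N_+$ with constant $S_+$. Choose $\eta>0$ with $(1+\eta)^2\sigma\le S_+$. Near a boundary point, in suitable orthonormal coordinates, $\Omega=\{x_N>g(x')\}$ with $|\nabla g|\le\eta$. The shear $x\mapsto(x',x_N-g(x'))$ preserves volume and changes the lengths of gradients by a factor of at most $1+\eta$.

Thus every point of $\overline\Omega$ has a neighbourhood such that $\sigma\|u\|_{2^*}^2\le\|\nabla u\|_2^2$ for $u$ supported in it. Take finitely many smooth $\chi_i$, supported in such neighbourhoods, with $\sum\chi_i^2=1$ on $\overline\Omega$. Then
$$\sigma\|u\|_{2^*}^2=\sigma\Big\|\sum_i\chi_i^2u^2\Big\|_{2^*/2}\le\sum_i\|\nabla(\chi_iu)\|_2^2=\|\nabla u\|_2^2+\int u^2\sum_i|\nabla\chi_i|^2.\qquad∎$$

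## 4. The strict inequality

**Lemma 3.** $\Lambda_{p_*}<S_+$.

*Proof.* Write $p=p_*$ and $q=2^*$. Fix $z\in\Omega$. Choose coordinates in which a point of $\overline\Omega$ farthest from $z$ is the origin and $z=Re_N$, $R>0$. Then $|x|^2\le2Rx_N$ on $\overline\Omega$. In particular, $\Omega\subset\mathbb R^N_+$.

Near $0$ we have $\Omega=\{x_N>g(x')\}$, with $g(0)=0$, $\nabla g(0)=0$ and $g(x')\ge|x'|^2/(2R)$. On this graph $x\cdot\nu\,dA=(x'\cdot\nabla g-g)\,dx'$. By Taylor's formula there is $\rho>0$ such that
$$x'\cdot\nabla g-g=g+O(|x'|^3)\ge\frac{|x'|^2}{4R}\qquad\text{for }|x'|<\rho.$$

We test (1) with $U=U_\varepsilon$ for small $\varepsilon$. Green's formula gives
$$\|\nabla U\|_2^2=\kappa\|U\|_q^q-B,\qquad B=(N-2)\,\varepsilon^{N-2}\int_{\partial\Omega}\frac{x\cdot\nu}{(\varepsilon^2+|x|^2)^{N-1}}\,dA.$$
The part of the graph over $|x'|<\varepsilon$ contributes at least $c\,\varepsilon^{N-2}\varepsilon^{N+1}\varepsilon^{2-2N}=c\,\varepsilon$ to $B$, with $c>0$ independent of $\varepsilon$. The part over $\varepsilon\le|x'|<\rho$ contributes a nonnegative amount. The rest of $\partial\Omega$ stays away from $0$ and contributes $O(\varepsilon^{N-2})$. Since $N\ge4$,
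$$B\ge c\,\varepsilon-o(\varepsilon).$$

Next we compare $\|U\|_q$ with $[U]_q$. By scaling, and again because $N\ge4$,
$$\int U^p\le\varepsilon^{\frac{N-2}2}\int_{\mathbb R^N}U_1^p=O(\varepsilon).$$
Choose $a$ with $[U]_q=\|U-a\|_q$. Then $\int f_p(U-a)=0$, so $a>0$ and
$$\|(a-U)_+\|_p=\|(U-a)_+\|_p\le\|U\|_p.$$
As $a\le(a-U)_++U$, we get $a|\Omega|^{1/p}\le2\|U\|_p\to0$. By convexity, $|U-a|^q\ge U^q-qaU^p$. Hence
$$\|U\|_q^q\le[U]_q^q+qa\int U^p=[U]_q^q+o(\varepsilon).$$

Finally, $[U]_q\le\|U\|_{L^q(\mathbb R^N_+)}$ because $\Omega\subset\mathbb R^N_+$. So (5) gives $\kappa[U]_q^{q-2}\le S_+$. For small $\varepsilon$ we conclude that
$$\|\nabla U\|_2^2\le\kappa[U]_q^q-c\,\varepsilon+o(\varepsilon)<\kappa[U]_q^q\le S_+[U]_q^2.\qquad∎$$

## 5. The a priori bound

**Lemma 4.** Let $p_n\to p$ in $[0,p_*]$, and let $v_n$ be a minimizer for $\Lambda_{p_n}$. Then $\limsup_n\|v_n\|_r<\infty$ for every $1\le r<\infty$.

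*Proof.* Put $s_n=\frac N2(p_n-1)$ and $s=\frac N2(p-1)$. For $k\ge1$ define
$$\theta_{n,k}=\Lambda_{p_n}\Big(\int_{\{|v_n|>k\}}|v_n|^{s_n}\Big)^{2/N},\qquad\theta=\lim_{k\to\infty}\limsup_{n\to\infty}\theta_{n,k}.$$
Since $p_n\le p_*$, we have $s_n\le p_n+1$, so the integral is at most $1$. By Lemma 1(a), $\theta\le\Lambda_p$. We claim two implications, for $r,\beta\ge1$:
$$r>s\ \text{ and }\ \limsup_n\|v_n\|_r<\infty\quad\Longrightarrow\quad\theta=0,\tag{6}$$
$$\beta\theta<S_+\quad\Longrightarrow\quad\limsup_n\|v_n\|_{2^*\beta}<\infty.\tag{7}$$

They imply the lemma as follows. If $p<p_*$, then $s<2^*$, so Lemma 1(b) and (6) give $\theta=0$. If $p=p_*$, then $\theta\le\Lambda_{p_*}<S_+$ by Lemma 3, so (7) applies with some $\beta>1$. Since $2^*\beta>2^*=s$, (6) again gives $\theta=0$. In both cases (7) now applies with every $\beta\ge1$.

*Proof of (6).* For large $n$ we have $s_n<r$, and the integral in $\theta_{n,k}$ is at most $k^{s_n-r}\|v_n\|_r^r$. Let $n\to\infty$ and then $k\to\infty$.

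*Proof of (7).* Fix $\sigma\in(\beta\theta,S_+)$. For $M>0$ put
$$m=\min\{|v_n|,M\},\qquad w=v_nm^{\beta-1},\qquad\varphi=v_nm^{2\beta-2}.$$
Both $w$ and $\varphi$ are Lipschitz functions of $v_n$, so they lie in $H^1(\Omega)$. Where $|v_n|<M$ we have $|\nabla w|^2=\frac{\beta^2}{2\beta-1}\nabla v_n\cdot\nabla\varphi$. Elsewhere $|\nabla w|^2=\nabla v_n\cdot\nabla\varphi$. In both cases $|\nabla w|^2\le\beta\,\nabla v_n\cdot\nabla\varphi$ a.e.

Apply Lemma 2 to $w$ and test (2) with $\varphi$:
$$\sigma\|w\|_{2^*}^2\le\int\Big(\beta\Lambda_{p_n}|v_n|^{p_n+1}m^{2\beta-2}+C_\sigma w^2\Big).$$
The set $\{|v_n|\le k\}$ contributes at most a constant $K$ independent of $n$ and $M$. The set $\{|v_n|>k\}$ has measure at most $1/k$, and there the integrand equals $(\beta\Lambda_{p_n}|v_n|^{p_n-1}+C_\sigma)w^2$. Hölder's inequality with exponents $N/2$ and $2^*/2$ gives
$$\sigma\|w\|_{2^*}^2\le K+\big(\beta\theta_{n,k}+C_\sigma k^{-2/N}\big)\|w\|_{2^*}^2.\tag{8}$$
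Fix $k$ so large that the $\limsup_n$ of the bracket is less than $\sigma$. Then (8) bounds $\|w\|_{2^*}$ uniformly for all large $n$ and all $M$. Letting $M\to\infty$ proves (7) by monotone convergence. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** Let $p_n\to p$ in $[0,p_*]$, and suppose that $v_n$ is a minimizer for $\Lambda_{p_n}$. The following bounds hold for large $n$.

By Lemma 4 and (R), $(v_n)$ is bounded in each $W^{2,t}$, and hence in each $C^{1,\alpha}(\overline\Omega)$ with $\alpha<1$. If $0<\alpha<\min\{p,1\}$, the functions $f_{p_n}$ are uniformly $\alpha$-Hölder on bounded intervals. So $f_{p_n}(v_n)$ is bounded in $C^{0,\alpha}(\overline\Omega)$, and (R) bounds $(v_n)$ in $C^{2,\alpha}(\overline\Omega)$. For a constant sequence, this shows that every minimizer is a classical solution when $p>0$.

The ranges of $\alpha$ are open, so by Arzelà–Ascoli a subsequence converges in all these Hölder spaces to some $v$. The relations $1=\|v_n\|_{p_n+1}\le\|v_n-c\|_{p_n+1}$ pass to the limit for every $c\in\mathbb R$. Hence $v$ is admissible for $p$. By Lemma 1(a), along the subsequence,
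$$\Lambda_p\le\|\nabla v\|_2^2=\lim_n\Lambda_{p_n}\le\Lambda_p.\tag{9}$$
Thus $v$ is a minimizer, which proves part 3.

By Lemma 1(b) we may apply this with $p_n\nearrow p_*$, so $\Lambda_{p_*}$ is attained. Together with Lemma 1(b) and (c), this proves part 1. Now every sequence $p_n\to p$ has a subsequence satisfying (9), which proves part 2.

For part 4, test the equations for $v_n$ and $v$ against each other. This gives $\Lambda_1\int v_nv=\Lambda_{p_n}\int f_{p_n}(v_n)v$, that is,
$$\frac{\Lambda_1/\Lambda_{p_n}-1}{p_n-1}\int v_nv=\int\frac{f_{p_n}(v_n)-f_1(v_n)}{p_n-1}\,v.$$
The derivative $\partial_rf_r(t)=f_r(t)\ln|t|$, taken to be $0$ at $t=0$, is continuous for $(r,t)\in(0,\infty)\times\mathbb R$. By the mean value theorem and uniform convergence, the right side tends to $\int v^2\ln|v|$. Since $\int v_nv\to1$ and $\Lambda_1/\Lambda_{p_n}\to1$, we obtain
$$\frac{\ln(\Lambda_1/\Lambda_{p_n})}{1-p_n}\longrightarrow-\frac12\int v^2\ln v^2.\qquad∎$$

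**Proof of Theorem B.** Let $p\ne1$, let $u\neq0$ solve (3), and put $\tau=\|u\|_{p+1}$. Testing with $1$ gives $\int f_p(u)=0$. By convexity of $|t|^{p+1}$, the function $v=u/\tau$ is therefore admissible. Testing with $u$ gives $\|\nabla v\|_2^2=\tau^{p-1}$. Hence
$$I_p(u)=G(\|\nabla v\|_2^2),\qquad G(\lambda)=\frac{p-1}{2(p+1)}\lambda^{\frac{p+1}{p-1}}.$$
Since $G'(\lambda)=\frac12\lambda^{2/(p-1)}>0$, we have $I_p(u)\ge G(\Lambda_p)$. Equality holds exactly when $v$ is a minimizer, and then $\tau=\Lambda_p^{1/(p-1)}$. Conversely, by (2), $\Lambda_p^{1/(p-1)}v$ solves (3) for every minimizer $v$. This proves (4) and the description of the least-energy solutions.

Write $u_n=\tau_nv_n$ with $\tau_n=\Lambda_{p_n}^{1/(p_n-1)}$, so that $L_{p_n}=\frac{p_n-1}{2(p_n+1)}\tau_n^{p_n+1}$. By Theorem A(3), $\|v_n\|_\infty$ is bounded and bounded away from $0$. It remains to examine $\tau_n$.

- If $p\neq1$, then $\tau_n\to\Lambda_p^{1/(p-1)}$, and Theorem A(3) gives part 1.
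- If $p=1\neq\mu_1$, then $\tau_n=\exp\frac{\ln\mu_1+o(1)}{p_n-1}$. This tends to $\infty$ or to $0$ exponentially in $1/|p_n-1|$, according to the sign of $(p_n-1)(\mu_1-1)$. Part 2 follows.
- If $p=1=\mu_1$, then Theorem A(3) and A(4) show that every subsequence has a further subsequence with $v_n\to\psi$ and $\tau_n\to e^{-\frac12\int\psi^2\ln\psi^2}$. In particular, $(\tau_n)$ is bounded and $L_{p_n}\to0$. Part 3 follows. ∎

## 7. The Hölder range is optimal

Let $0<p<1$ and let $v$ be a minimizer. Since $v$ changes sign and $\Omega$ is connected, some open ball in $\{v>0\}$ has a zero $x_0\in\Omega$ of $v$ on its boundary. The function $v$ is superharmonic in this ball, so Hopf's lemma gives $\nabla v(x_0)\neq0$.

Along the line through $x_0$ in the direction $\nabla v(x_0)$, it follows that $|\Delta v|=\Lambda_p|v|^p$ is comparable to $|x-x_0|^p$ near $x_0$. Hence $v\notin C^{2,\alpha}$ for any $\alpha>p$. Applying this to exponents $p_n\nearrow p$ shows that convergence can also fail for $\alpha=p$. So the range $\alpha<p$ in Theorem A(3) cannot be enlarged.
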